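\documentclass[a4paper,11pt,leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\newtheorem*{theostar}{Theorem}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Esp{\mathbf{E}}
\def\1{\mathbf{1}}
\def\ep{\varepsilon}
\def\tri{\triangle}
\def\LL{\mathcal{L}}
\def\DD{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Av}{Av}

\begin{document}
\title{Crystallization and Uniqueness for Minimizers of the\\ Coulomb and Riesz Renormalized Energy on Cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The triangular lattice was recently shown to be universally optimal in the plane. It fits on a cylinder only for a discrete set of circumferences $L$. For other $L$ the misfit energy of a long cylinder is large enough to pay for arbitrarily many defects. We prove that, for every large $L$, all stationary minimizers of the Coulomb renormalized energy are nevertheless exact helical lattices. Outside a locally finite set of circumferences, the minimizing lattice is unique up to reflection. Crystallization also holds for short-range completely monotone potentials at fixed chemical potential, which justifies on wide cylinders the lattice ansatz of Levitov's model of phyllotaxis. For the Riesz jellium with exponent $s\in(-2,2)$, it holds on all wide cylinders if and only if $s<1$.
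\end{abstract}

\section{Introduction and statement of the results}
\subsection{Introduction}
The renormalized energy of Sandier and Serfaty \cite{SS} is the energy per unit volume of infinitely many point charges in a neutralizing background. The crystallization problem asks whether its minimizers are lattices. An energy per unit volume does not see local defects, so the question is best asked for stationary point processes. In this form it was answered for the one-dimensional log-gas by Lebl\'e \cite{Leb}: the only minimizer is a uniformly translated copy of $\Z$.

In higher dimension, the minimal energy is known when a universally optimal lattice is available \cite{CK,PS}. This is the case in dimensions $8$ and $24$ \cite{CKMRV} and, by a recent computer-assisted proof, in dimension $2$ \cite{OAI}. These lower bounds are attained only when the optimal lattice fits in the container.

We study the simplest infinite container in which it does not fit, the cylinder $\R\times(\R/L\Z)$. This is the setting of the quasi-one-dimensional jellium and of Laughlin's plasma \cite{AJJ,JLS}. It is also the setting of Levitov's model of phyllotaxis \cite{Lev}, in which repelling particles on a cylinder are \emph{assumed} to form a helical lattice. The assumption is supported by experiments and simulations \cite{Nis,TW}, but it is not automatic. The best known packings of hard discs on a cylinder contain a slip line for most $L$ \cite{MW}, and defects can be unavoidable on arbitrarily large square tori \cite{MS1}. We prove the assumption on all wide cylinders for a large class of interactions, and we show that it is false for others.

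\subsection{Point processes and the renormalized energy}
A configuration is a locally finite set $X\subset\R^2$, and $\nu=\nu_X$ is its counting measure. A stationary process is a translation-invariant law $P$ on configurations, with intensity $\rho_P$. We assume that the number of points in a bounded set has a finite second moment; otherwise the energy is $+\infty$ by convention. We identify a doubly periodic configuration $X$ with the process $P_X$ obtained by translating it uniformly. A process is \emph{on the cylinder of circumference $L$} if $X+(0,L)=X$ almost surely.

We write $\hat f(\xi)=\int f(z)e^{-2\pi i\xi\cdot z}dz$. The spectral measure $S_P$ of $\nu-1$ is defined by $\Esp|f*(\nu-1)(0)|^2=\int|\hat f|^2dS_P$. Let $\tri$ be the triangular lattice of density one that contains $(a,0)$, where $a=(2/\sqrt3)^{1/2}$. Its dual lattice also has minimal distance $a$. For a radial kernel $V$ we set
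\begin{gather*}
E_V(P)=\Esp\sum_{x\in X\cap[0,1)^2}\ \sum_{y\in X\setminus\{x\}}V(x-y),\qquad h_V(\rho)=E_V(\rho^{-1/2}\tri),\\
\Omega_V(P)=E_V(P)-h_V(1)-h_V'(1)(\rho_P-1).
\end{gather*}
Thus $\Omega_V$ is the energy at the chemical potential of $\tri$, normalized to vanish at $\tri$. For a Schwartz kernel $f$,
\begin{equation}\label{spec}
E_f(P)=\int\hat f\,dS_P+(2\rho_P-1)\hat f(0)-\rho_Pf(0).
\end{equation}

\begin{defi}
Let $G_t(z)=e^{-\pi t|z|^2}$. The renormalized energy is
$$W(P)=\int_0^\infty\Omega_{G_t}(P)\,d\mu(t),$$
where $\mu$ is a nonzero positive measure on $(0,\infty)$ of one of two kinds.
\begin{itemize}
\item[(J)] Jellium: $d\mu=\frac12t^{s/2-1}dt$ with $-2<s<2$.
\item[(S)] Short range: $g=\int G_t\,d\mu$ is finite away from $0$, and $\int_0^1t^{-2}d\mu<\infty$.
\end{itemize}
\end{defi}

The integrand is nonnegative (Lemma \ref{stab}), and $W$ is affine in $P$.

In case (J), finite energy forces $\rho_P=1$. The definition is the Gaussian representation of the jellium energy with kernel $|z|^{-s}/s$, up to normalization, as in \cite{PS}. The case $s=0$ is the Coulomb gas: for $N$ points on a flat torus of area $N$, $W$ equals $\frac1N\sum_{i\ne j}G(x_i-x_j)$ plus a constant depending on the torus, where $-\Delta G=2\pi(\delta_0-1/N)$.

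In case (S) we have $W=\Omega_g$, and the intensity is free. This case contains the Gaussian, Yukawa and London ($K_0$) potentials, and the inverse powers with exponent larger than $4$. Other chemical potentials are obtained by scaling.

\subsection{The planar case and lattices on the cylinder}
Apart from classical results, we use only the following theorem. Its proof is computer-assisted and has so far appeared only in preprints.

\begin{theostar}[\cite{OAI}; {\cite[Proposition 4.1 and proof of Lemma 4.2]{FP}}]
For every $t>0$ there is a real radial Schwartz function $f_t$ with
$$f_t\le G_t,\qquad \hat f_t\ge0,\qquad \hat f_t(0)-f_t(0)=E_{G_t}(\tri).$$
Moreover, there are $c_t,\delta_t>0$ such that
\begin{equation}\label{strict}
\min\big(G_t(z)-f_t(z),\,\hat f_t(z)\big)\ge c_t(|z|-a)^2\qquad\text{for }|z|\le a+\delta_t.
\end{equation}
\end{theostar}

Let us explain how \eqref{strict} is read off from \cite{FP}. Each of the two functions is a positive Gaussian times $F(|z|^2/a^2)$, where $F$ is entire with a double zero at $1$. It is shown there that $F(u)$ on $[0,\frac12]$ and $F(u)/(u-1)^2$ on $[\frac12,1)$ are bounded below by a positive constant. By continuity the second bound persists slightly beyond $u=1$.

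A Bravais lattice containing $(0,L)$ is called \emph{helical}. On the cylinder it consists of equidistant rings of equally spaced points, each ring being turned by a fixed angle with respect to the previous one. We let
$$e(L)=\inf\{W(\Lambda):\Lambda\text{ a Bravais lattice containing }(0,L)\},$$
and we let $\LL_L$ be the set of lattices attaining the infimum. For large $L$ this set is finite and nonempty, and its elements are slightly strained triangular lattices (Lemma \ref{latt}). For $x\in X$ we measure the local distance to $\LL_L$ by
$$d(x)=\min\Big(1,\ \min_{\Lambda\in\LL_L}d_H\big((X-x)\cap B(0,\tfrac{3a}2),\ \Lambda\cap B(0,\tfrac{3a}2)\big)^2\Big),$$
where $d_H$ is the Hausdorff distance.

\subsection{Statement of the results}
\begin{theo}\label{main}
Assume (S), or (J) with $s<1$. There is $L_0$ such that, for every $L\ge L_0$, there is $c_L>0$ with the following property. Every stationary process $P$ on the cylinder of circumference $L$ satisfies
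\begin{equation}\label{eqmain}
W(P)-e(L)\ \ge\ c_L\,\Esp\sum_{x\in X\cap[0,1)^2}d(x).
\end{equation}
\end{theo}

No arithmetic condition is imposed on $L$. The proof is completed in Section \ref{secmain}.

\begin{coro}\label{cor}
Under the same assumptions, the minimizers of $W$ on the cylinder are exactly the convex combinations of the finitely many processes $P_\Lambda$, $\Lambda\in\LL_L$.
\end{coro}

In particular, let $\Pi\ni(0,L)$ be a sublattice of some $\Lambda\in\LL_L$, of any index $N$. Then every optimal $N$-point configuration on the torus $\R^2/\Pi$ is a translated Bravais lattice.

For the Coulomb gas we can describe the phase diagram. Let $\mathcal N=\{|v|:v\in\tri\}$.

\begin{theo}\label{coulomb}
Assume (J) with $s=0$, and let $L$ be large.
\begin{enumerate}
\item The minimal energy is $e(L)=\big(\frac12+O(L^{-3/2})\big)\dist(L,\mathcal N)^2/L^2$.
\item For $L$ outside a locally finite set, $\LL_L$ consists of one lattice and its mirror image, which may coincide.
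\item Between any two consecutive large elements of $\mathcal N$, the function $e$ has a corner.
\end{enumerate}
\end{theo}

Finally, the restriction $s<1$ in Theorem \ref{main} is necessary.

\begin{theo}\label{sharp}
Assume (J) with $1\le s<2$. Between any two consecutive large elements of $\mathcal N$ there is an $L$ for which some periodic configuration on the cylinder has energy strictly smaller than $e(L)$. For this $L$, no Bravais lattice is a minimizer.
\end{theo}

Our $L_0$ is not explicit, and narrow cylinders remain open.

\subsection{Connection with earlier work}
The closest results are those announced by Muratov and Simon for $s=1$ and $s=0$ \cite{MS1,MS2}. They prove uniqueness on tori compatible with $\tri$, and they bound the number of defects of a well-separated configuration by its total excess energy $NW$. They deduce that lattices remain minimizers under deformations of the torus whose size depends on $N$. Uniqueness among periodic planar configurations, for completely monotone potentials, is proved in \cite{FP}.

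Such a bound excludes defects when $NW$ is below the cost of one defect. On a cylinder with $L\notin\mathcal N$, the quantity $Ne(L)$ tends to infinity with the length. Several helical lattices compete, and one must rule out arbitrarily sparse defects and interfaces between them. This requires a lower bound that is exact on \emph{strained} lattices.

We cut the cylinder at places where the configuration is very close to a lattice, and close each piece into a torus by point reflections. Short pieces containing defects are estimated by the planar theorem, and pieces without defects by convexity. Each piece of the second kind leaves an error proportional to its net charge. The long-range part of the interaction absorbs these errors when $s<1$. When $s\ge1$, moving charge across an interface gains more than the interface costs. This last mechanism is the one proposed by Spivak and Kivelson for the electron gas \cite{SK}.

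The formulation through stationary processes, and the plan of reducing to a quantitative periodic estimate, come from \cite{Leb}. The linear programming identity \eqref{lp} is that of \cite{CK}. The use of the rigidity theorem of \cite{FJM} in crystallization goes back to \cite{Theil}.

\section{Proof of the results}
Positive constants $c,C$ depend only on $\mu$, while $c_L,C_L$ may also depend on $L$. The letter $K$ stands for a quantity of the form $C(\log L)^C$, and $K_n$ for one whose constants also depend on $n$. We always take $L$ large.

\subsection{Preliminary bounds on the density of defects}
Let $0<\delta<1/100$. A point $x\in X$ is \emph{hexagonal} if $B(x,3a/2)$ contains exactly six other points, their distances to $x$ lie in $(a-\delta,a+\delta)$, and their mutual distances exceed $a-\delta$. A point $z\in\R^2$ is \emph{regular} if $X\cap B(z,1)$ is nonempty and consists of hexagonal points. Set
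$$\kappa_0(z)=\sum_{x\in X\cap B(z,1)}\ \sum_{\substack{y\in X\\0<|y-x|<a+\delta}}(|y-x|-a)^2,\qquad \kappa(z)=\kappa_0(z)+\1_{\{z\text{ is not regular}\}}.$$
These depend only on $X\cap B(z,3)$. Covering $B(z,1)$ by sets of diameter $a/2$ gives
\begin{equation}\label{count}
\#(X\cap B(z,1))^2\le C(1+\kappa_0(z)).
\end{equation}
Let $\mathsf B=\{|\xi|\le\frac12\}$. Fix a radial Schwartz function $\theta\ge0$ with $\int\theta=1$ and $\hat\theta$ supported in $\mathsf B$.

\begin{lem}\label{rigid}
Suppose that all distances between distinct points of $X$ lie in $\{a\}\cup[a+\delta,\infty)$ and that $\theta*\nu\equiv1$. Then $X$ is congruent to $\tri$.
\end{lem}

\begin{proof}
We start with the classical area estimate for circle packings. Let $V_x$ be the Voronoi cell of $x$ and $r=a/\sqrt3$. Each $y\ne x$ with $|y-x|<2r$ removes from $B(x,r)$ a cap of half-angle $\alpha_y=\arccos(|y-x|/2r)\le\pi/6$ and of area
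$$r^2\alpha_y\Big(1-\frac{\sin2\alpha_y}{2\alpha_y}\Big).$$
The caps do not overlap, because no open disc of radius $r$ contains three points of $X$. Hence $\sum\alpha_y\le\pi$. The bracket increases with $\alpha_y$, so $|V_x\cap B(x,r)|\ge3r^2\sin\frac\pi3=1$.

Call $x$ perfect if it has six neighbours at distance $a$. Then $V_x$ is a regular hexagon of area $1$. If $x$ is not perfect, at most five angles equal $\pi/6$ and the others are bounded away from $\pi/6$. Then $|V_x\cap B(x,r)|\ge1+c$, with $c$ depending on $\delta$.

Let $w_R(z)=(1+|z|^2/R^2)^{-2}$ and $f=\theta*w_R$. Uniformly in $R\ge1$, we have $f\ge cw_R$ and $|\nabla^jf|\le CR^{-j}w_R$ for $j\le3$. For perfect $x$, Taylor's formula and the symmetry of the hexagon give, with an absolute constant $\gamma$,
$$\int_{V_x}f=f(x)+\gamma\Delta f(x)+O(R^{-3}w_R(x)).$$
For the other points and large $R$, we have $\int_{V_x}f\ge f(x)+\gamma\Delta f(x)+cw_R(x)$. Since $\theta*\nu\equiv1$, we also have $\sum_x(f+\gamma\Delta f)(x)=\int f$. Summing over $x$ yields
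$$\sum_{x\text{ not perfect}}w_R(x)\le C/R.$$
Letting $R\to\infty$, every point is perfect. As $X\ne\emptyset$, the lemma follows.
\end{proof}

\begin{lem}\label{stab}
We have $\Omega_{G_t}\ge0$ for all $t$. There are $\delta,c>0$ and a compact set $I\subset(0,\infty)$ with $\mu(I)>0$ such that, for all $t\in I$ and all stationary $P$,
\begin{equation}\label{eqstab}
\Omega_{G_t}(P)\ge c\,\big(\Esp\kappa(0)+S_P(\mathsf B)\big).
\end{equation}
In particular $W(P)\ge c\,\Esp\kappa(0)$.
\end{lem}

\begin{proof}
Apply \eqref{spec} to $f_t$. The affine function $(2\rho-1)\hat f_t(0)-\rho f_t(0)$ lies below $h_{G_t}$ and touches it at $\rho=1$, so it is the tangent there. Therefore
\begin{equation}\label{lp}
\Omega_{G_t}(P)=E_{G_t-f_t}(P)+\int\hat f_t\,dS_P\ge0.
\end{equation}
Fix $t$ and $\delta<\delta_t$, and let $q=\kappa_0+(\theta*\nu-1)^2$. By \eqref{strict}, the right-hand side of \eqref{lp} controls $\Esp q(0)+S_P(\mathsf B)$.

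We claim that the origin is regular whenever $\int q(z)(1+|z|)^{-3}dz$ is small enough. Suppose this integral tends to $0$ along a sequence $X_n$. By \eqref{count}, the $X_n$ have uniformly polynomial growth. In any bounded set, their distances below $a+\delta$ tend to $a$. A subsequence therefore converges locally to a configuration satisfying the assumptions of Lemma \ref{rigid}. This limit is congruent to $\tri$, so the origin is eventually regular along the subsequence. The claim follows, and taking expectations gives $\Esp\kappa(0)\le C\Esp q(0)$.

Thus, for each $t$, \eqref{eqstab} holds with some positive rational $\delta$ and $c$. For fixed $(\delta,c)$ the set of such $t$ is closed. One of these countably many sets has a compact subset of positive $\mu$-measure.
\end{proof}

We fix this $\delta$. The next lemma separates the long wavelengths. Let $t_0=(\log L)^{-2}$, and let $\zeta$ be a smooth radial function supported in $\mathsf B$, with $0\le\zeta\le1$ and $\zeta=1$ for $|\xi|\le\frac14$.

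\begin{lem}\label{split}
There are a radial kernel $V=V_0+R$ and a function $m\ge0$ supported in $\mathsf B$ such that
\begin{gather}
W(P)=\Omega_V(P)+\int m\,dS_P,\label{eqsplit}\\
\Omega_{V_0}(P)\ge c\,\Esp\kappa(0),\qquad\Omega_V(P)\ge c\,\Esp\kappa(0)-L^{-10},\label{lowV}\\
|\nabla^jV(z)|\le K_n|z|^{-n}\qquad(|z|\ge\tfrac12,\ j\le3,\ n\ge0).\label{decay}
\end{gather}
Every Schwartz seminorm of $R$ is $O(L^{-n})$ for all $n$. In case (S), $m(0)=0$. In case (J), $m(0)=\infty$, $m(\xi)\le C|\xi|^{s-2}$, and $m(\xi)\ge c|\xi|^{s-2}$ for $|\xi|^2\le t_0$.
\end{lem}

\begin{proof}
Let $m_0(\xi)=\int_{(0,t_0)}t^{-1}e^{-\pi|\xi|^2/t}d\mu$ and $\hat R=(1-\zeta)m_0$. The seminorms of $R$ are $O(e^{-c/t_0})$. Put $p=0$ in case (J). In case (S) put
$$p(\xi)=m_0(0)-\pi|\xi|^2\int_{(0,t_0)}t^{-2}d\mu.$$
In both cases $p\le m_0$, and $\sup_{\mathsf B}|p|\to0$ as $L\to\infty$. Define
$$m=\zeta(m_0-p),\qquad V_0=\int_{[t_0,\infty)}G_t\,d\mu+(\zeta p)^\vee.$$
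If $\hat f$ is supported in $\mathsf B$, Poisson summation gives $h_f(\rho)=\rho^2\hat f(0)-\rho f(0)$ near $\rho=1$. Then \eqref{spec} reads $\Omega_f(P)=\int\hat f\,dS_P$. This proves \eqref{eqsplit} and, with Lemma \ref{stab}, the first bound in \eqref{lowV}. The second follows because $|\Omega_R(P)|\le L^{-10}(1+\Esp\kappa(0))$ by \eqref{count}. The other bounds follow from the formulas. For the lower bound on $m$, keep only $t\in(|\xi|^2/2,|\xi|^2)$.
\end{proof}

\subsection{Energy lower bound near a lattice for periodic configurations}
Let $v\in\tri$ satisfy $\big||v|-L\big|\le1$. Put $\ep_v=\log(L/|v|)$, and let $O_v$ be the rotation taking $v$ to $(0,|v|)$. The matrices of determinant $1/\rho$ that take $v$ to $(0,L)$ are
$$A_v(\rho,\sigma)=\begin{pmatrix}e^{-\ep_v}/\rho&0\\ \sigma&e^{\ep_v}\end{pmatrix}O_v.$$
We consider $F_v(\rho,\sigma)=\Omega_V(A_v(\rho,\sigma)\tri)$ on the box $|\rho-1|,|\sigma|\le L^{-1/2}$. Let $(\rho_v,\sigma_v)$ minimize $F_v$, with the constraint $\rho=1$ in case (J). Write
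$$A_v^*=A_v(\rho_v,\sigma_v),\quad\Lambda_v=A_v^*\tri,\quad e_v=F_v(\rho_v,\sigma_v),\quad b_v=\partial_\rho F_v(\rho_v,\sigma_v).$$
By \eqref{eqsplit}, $e_v=W(\Lambda_v)$.

\begin{lem}\label{latt}
On the box,
\begin{equation}\label{convex}
F_v(\rho,\sigma)\ge e_v+b_v(\rho-1)+c\,|A_v(\rho,\sigma)-A_v^*|^2.
\end{equation}
We have $c\ep_v^2\le e_v\le K\ep_v^2$. In case (S), $b_v=0$. In case (J), $|b_v|\le K|\ep_v|$ and $b_v$ has the sign of $\ep_v$. Finally,
\begin{equation}\label{eL}
e(L)=\min_ve_v\le KL^{-3},\qquad\LL_L=\{\Lambda_v:e_v=e(L)\}.
\end{equation}
\end{lem}

\begin{proof}
Let $F(A)=\Omega_V(A\tri)$. Near $SO(2)$ its derivatives up to order three are bounded by $K$. It is invariant under rotations and vanishes at the identity. Its differential there vanishes on dilations by the definition of $\Omega_V$, and on traceless symmetric matrices by the symmetry of $\tri$. The same is true for $\Omega_R(A\tri)$, which is therefore $O(L^{-10})\dist(A,SO(2))^2$. The first bound in \eqref{lowV} now gives $F(A)\ge c\dist(A,SO(2))^2$ near $SO(2)$.

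By symmetry again, the Hessian of $F$ at the identity is isotropic. Hence the quadratic part of $F_v$ in the variables $(\ep_v,\rho-1,\sigma)$ is
$$c_1(\rho-1)^2+c_2\Big(\big(\ep_v+\tfrac{\rho-1}2\big)^2+\tfrac{\sigma^2}4\Big),\qquad c\le c_1,c_2\le K.$$
So $F_v$ is uniformly convex on the box, and $|\rho_v-1|+|\sigma_v|\le K|\ep_v|$. In case (J), $b_v=c_2\ep_v+O(K\ep_v^2)$. This proves everything except \eqref{eL}.

We use the argument of Bambah and Chowla \cite{BC}. The lattice $\tri$ contains $a(p,\sqrt3q)$ for all integers $p,q$. Take $p=\lfloor L/a\rfloor$, and then the largest $q$ with $p^2+3q^2\le L^2/a^2$. This gives $0\le L^2-|v|^2\le C\sqrt L$, so
\begin{equation}\label{gap}
\dist(L,\mathcal N)\le CL^{-1/2},
\end{equation}
and $\min e_v\le KL^{-3}$.

Conversely, let $\Lambda\ni(0,L)$ be a lattice with $W(\Lambda)\le KL^{-3}$. By Lemma \ref{stab} its points are hexagonal, and $\Lambda=A\tri$ with $\dist(A,SO(2))\le KL^{-3/2}$. Setting $v=A^{-1}(0,L)$, we find $A=A_v(\rho,\sigma)$ with $(\rho,\sigma)$ in the box, and $\rho=1$ in case (J). Now \eqref{convex} gives \eqref{eL}.
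\end{proof}

For $u:\tri\to\R^2$ and $p\in\tri$, put $D_pu=u(\cdot+p)-u$. Let $|Du|^2=\sum_{|p|=a}|D_pu|^2$. When $u$ is periodic under a sublattice of rank two, $\langle\cdot\rangle$ denotes the average over a period.

\begin{lem}\label{per}
There is $\eta_0>0$, independent of $L$ and of the period, with the following property. If $\dist(A,SO(2))\le L^{-1/2}$, $u$ is periodic and $|Du|\le\eta_0$, then $X=\{A\lambda+u(\lambda):\lambda\in\tri\}$ satisfies
$$\Omega_V(X)\ge\Omega_V(A\tri)+c\,\langle|Du|^2\rangle.$$
\end{lem}

\begin{proof}
After a rotation, $|A-\mathrm{Id}|\le L^{-1/2}$. Since $\langle D_pu\rangle=0$, the quantity $\det A\,(\Omega_V(X)-\Omega_V(A\tri))$ equals
$$J_V(A)=\sum_{p\in\tri\setminus\{0\}}\big\langle V(Ap+D_pu)-V(Ap)-\nabla V(Ap)\cdot D_pu\big\rangle.$$
We have $|D_pu|\le C\eta_0|p|$ and $\langle|D_pu|^2\rangle\le C|p|^2\langle|Du|^2\rangle$. Taylor's formula and Lemma \ref{split} give
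$$|J_V(A)-J_V(\mathrm{Id})|+|J_R(\mathrm{Id})|\le KL^{-1/2}\langle|Du|^2\rangle.$$
Next, $J_{V_0}(\mathrm{Id})=\Omega_{V_0}(\{\lambda+u(\lambda)\})$. For $\eta_0<\delta$, \eqref{lowV} yields
$$J_{V_0}(\mathrm{Id})\ge c\sum_{|p|=a}\big\langle(|p+D_pu|-a)^2\big\rangle\ge c\sum_{|p|=a}\big\langle(p\cdot D_pu)^2\big\rangle-C\eta_0^2\langle|Du|^2\rangle.$$
The last sum controls the symmetric gradient of the piecewise affine interpolation of $u$. Korn's inequality for periodic fields has a constant independent of the period, by Fourier series. So this sum is at least $c\langle|Du|^2\rangle$, and we conclude by taking $\eta_0$ small.
\end{proof}

\subsection{Cutting the cylinder into periodic pieces}
In this section $X$ is a fixed configuration on the cylinder. Define the windows $S_k=[kL,(k+1)L)\times(\R/L\Z)$, and set
$$D_k=\int_{S_k}\kappa,\qquad D_k^*=D_{k-1}+D_k+D_{k+1}.$$
The index $k$ is \emph{bad} if $D_k\ge\eta$. Here $\eta\in(0,1)$ is fixed so small that all the quantities $C\sqrt\eta$ below are less than $\min(\eta_0/2,1/10)$. The constants $C$ in these quantities do not depend on $\eta$.

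\begin{lem}\label{label}
Suppose that none of $k_0-1,\dots,k_1+1$ is bad. There are $v\in\tri$ and a continuous map $\Psi:[k_0L,(k_1+1)L]\times\R\to\R^2$ with the following properties. It commutes with translation by $(0,L)$, it is affine on each triangle of neighbouring points of $X$, and
$$z\in X\iff\Psi(z)\in\Gamma_v:=A_v(1,0)\tri.$$
For $k_0\le k\le k_1$,
\begin{equation}\label{eqlabel}
L^2\ep_v^2+\sum_{\text{triangles meeting }S_k}|\nabla\Psi-\mathrm{Id}|^2\le CD_k^*.
\end{equation}
In particular $|\nabla\Psi-\mathrm{Id}|\le C\sqrt\eta$, so $\Psi$ is injective.
\end{lem}

\begin{proof}
Let $\Sigma=[(k_0-\frac12)L,(k_1+\frac32)L]\times\R$. A non-hexagonal point makes a whole unit disc irregular. So all points within distance $10$ of $\Sigma$ are hexagonal. There is also at least one point in $\Sigma$, since an empty strip would be irregular.

Consider the triangles with vertices in $X$ and sides in $(a-\delta,a+\delta)$. Near $\Sigma$ they do not overlap, since an overlap would produce two points at distance less than $a-\delta$. Every vertex is surrounded by six of them and every edge belongs to two. Their union is thus open and closed in $\Sigma$, and so covers $\Sigma$.

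Map one triangle affinely onto a triangle of $\tri$, preserving orientation, and continue across edges. Since $\Sigma$ is simply connected and all vertices have degree six, this defines a piecewise affine map $\Phi$ on $\Sigma$ with $\Phi^{-1}(\tri)=X\cap\Sigma$. On each triangle, $\dist(\nabla\Phi,SO(2))$ is controlled by the deviations of the side lengths from $a$.

The rigidity theorem of \cite{FJM} states that on any square $U$ there is a rotation $O$ with $\|\nabla\Phi-O\|_{L^2(U)}\le C\|\dist(\nabla\Phi,SO(2))\|_{L^2(U)}$, where $C$ is universal. Apply it to $U_k=[(k-\frac12)L,(k+\frac32)L]\times[-\frac L2,\frac{3L}2]$. We obtain rotations $O_k$ with
$$\int_{U_k}|\nabla\Phi-O_k|^2\le CD_k^*.$$
In particular $|\nabla\Phi-O_k|\le C\sqrt\eta$ on each triangle contained in $U_k$.

The maps $\Phi$ and $\Phi(\cdot+(0,L))$ differ by an orientation-preserving symmetry of $\tri$. By the last bound its rotation part is trivial, so it is the translation by some $v\in\tri$. Averaging $\partial_2\Phi$ over $S_k$ gives $|O_k(0,L)-v|\le C\sqrt{D_k^*}$. Hence
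$$|\ep_v|+|A_v(1,0)O_k-\mathrm{Id}|\le C\sqrt{D_k^*}/L,$$
and $\Psi=A_v(1,0)\Phi$ has the required properties.
\end{proof}

A \emph{set of cuts} is a set of indices, unbounded in both directions and at mutual distances at least $5$, such that none of $k-1,k,k+1$ is bad when $k$ is a cut. Fix such a set.

\medskip
\noindent\emph{Straightening.} At a cut $k$, take $\Psi$ from Lemma \ref{label}. On $S_k$ write
$$z=\Psi(z)+z_k+w(z),$$
where $z_k$ is constant and $w$ has mean zero. By \eqref{eqlabel}, both $\|\nabla w\|_\infty$ and $\|\nabla w\|_2$ are at most $C\sqrt{D_k^*}$. Splitting the bound $|w(z)|\le C\int|\nabla w(z')|\,|z-z'|^{-1}dz'$ at $|z-z'|=1$, we get
\begin{equation}\label{supw}
\|w\|_\infty\le C\sqrt{D_k^*\log L}.
\end{equation}
Let $\chi$ be a cut-off in the horizontal variable with $|\chi'|\le C/L$. We take it equal to $1$ on the middle half of the window and to $0$ within $L/8$ of its ends. Set $T=\mathrm{id}-\chi w$ on each cut window and $T=\mathrm{id}$ elsewhere, and let $Y=T(X)$.

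Then $|\nabla T-\mathrm{Id}|\le C\sqrt\eta$, and $T$ preserves each window. On the middle third of a cut window, $Y$ coincides with the translated lattice $\Gamma_v+z_k$.

\medskip
\noindent\emph{Closing the pieces.} In the $j$-th cut window choose $p_j\in Y$ as close as possible to the middle circle. Let $Z_j$ be the part of the cylinder between the circles through $p_j$ and $p_{j+1}$. Let $\1_j$ be its indicator function, with value $\frac12$ on the boundary.

Let $Y_j$ be the configuration on the cylinder that agrees with $Y$ on $Z_j$ and is invariant under the point reflections in $p_j$ and $p_{j+1}$. It is doubly periodic, with a period of area $2|Z_j|$. A translated lattice is symmetric about each of its points. Therefore $Y_j$ agrees with $Y$ up to distance $L/7$ from $Z_j$.

We define the charge and the energy of the piece by
\begin{align*}
Q_j&=\sum_{x\in Y}\1_j(x)-|Z_j|,\\
\omega_j&=\sum_{x\in Y}\1_j(x)\sum_{y\in Y\setminus\{x\}}V(x-y)-h_V(1)|Z_j|-h_V'(1)Q_j.
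\end{align*}
In such double sums, $x$ runs over the cylinder and $y$ over the plane.

\medskip
\noindent\emph{Tails.} Put
$$\tau_k=L^{-10}\sum_i\frac{1+D_i}{(1+|i-k|)^2},$$
which we assume finite. By \eqref{count}, the number $N_i$ of points of $X$ or $Y$ in $S_i$ satisfies
$$N_i^2\le CL^4(1+D_i)\le CL^{14}(1+|i-k|)^2\tau_k.$$
If $k$ is one of the two cuts of $Z_j$, the last bound also holds for $Y_j$. Indeed, folding $Y_j$ onto $Z_j$ does not increase the horizontal distance to that cut.

Consider the pairs at distance at least $L/20$ whose connecting segment meets $S_k$. By \eqref{decay} with $n$ large, the sum of $|V|+|\nabla V|$ over these pairs is at most $\tau_k/L$, in each of these configurations. We call such sums \emph{tails}.

\begin{lem}\label{straight}
Straightening at the cut $k$ changes $\sum_{x\ne y}V(x-y)$ by at most $KD_k^*+\tau_k$.
\end{lem}

\begin{proof}
Pairs with one point moved and the other outside $S_k$ contribute tails. For $x\in S_k$, let $\gamma_x=\Psi(x)+z_k$. Then $x=\gamma_x+w(x)$ and $Tx=\gamma_x+((1-\chi)w)(x)$. For pairs inside the window, expand $V(x-y)$ and $V(Tx-Ty)$ around $\gamma_x-\gamma_y$. The first-order terms differ by
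$$2\sum_x(\chi w)(x)\cdot\sum_{y\ne x}\nabla V(\gamma_x-\gamma_y).$$
The inner sum would vanish if taken over the whole lattice, because $\nabla V$ is odd. When $\chi(x)\ne0$, the missing sites are at distance at least $L/10$ from $\gamma_x$. So this term is $O(L^{-20})$.

The remainders are bounded by
$$K\sum_{x\ne y}\frac{|w(x)-w(y)|^2+|(\chi w)(x)-(\chi w)(y)|^2}{|x-y|^{10}}.$$
Integrate along the segment $[x,y]$ and use \eqref{eqlabel} and \eqref{supw}. This shows that the last expression is at most $KD_k^*$.
\end{proof}

Let $Z_j$ lie between the cuts $k<k'$. We call it \emph{elastic} if no index between $k$ and $k'$ is bad. Lemma \ref{label} then provides one vector $v$ for the whole piece, and we put $b_j=b_v$. For the other pieces we put $b_j=0$.

\begin{lem}\label{pieces}
Every piece satisfies
\begin{equation}\label{defpiece}
\omega_j\ge c\sum_{k<i<k'}D_i-L^{-10}|Z_j|-\tau_k-\tau_{k'}.
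\end{equation}
An elastic piece satisfies
\begin{equation}\label{elpiece}
\omega_j\ge e(L)|Z_j|+b_jQ_j+c_L\sum_{k<i<k'}\ \sum_{x\in X\cap S_i}d(x)-\tau_k-\tau_{k'}.
\end{equation}
\end{lem}

\begin{proof}
Replacing $Y$ by $Y_j$ in $\omega_j$ changes it by tails. By symmetry, the result is $|Z_j|\,\Omega_V(Y_j)$. On the windows strictly between the cuts, $\kappa$ and $d$ are the same for $X$ and $Y_j$. So \eqref{defpiece} follows from \eqref{lowV} applied to $Y_j$.

Suppose the piece is elastic. Different choices in Lemma \ref{label} change $\Psi$ only by a translation, so one map $\Psi$ serves for the piece and for both cuts. The map $\Psi'=\Psi\circ T^{-1}$ is a translation near each boundary circle of $Z_j$. Extend it to the plane so that it intertwines the reflections in $p_j,p_{j+1}$ with those in $\Psi'(p_j),\Psi'(p_{j+1})\in\Gamma_v$. The extension satisfies $|\nabla\Psi'-\mathrm{Id}|\le C\sqrt\eta$. It is thus a homeomorphism, and it takes $Y_j$ onto $\Gamma_v$.

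Its gradient is periodic, and the mean gradient $M$ fixes $(0,L)$. By \eqref{eqlabel}, \eqref{supw} and the Cauchy--Schwarz inequality, $|M-\mathrm{Id}|\le K/L$. Consequently
$$Y_j=\{A\lambda+u(\lambda):\lambda\in\tri\},\qquad A=M^{-1}A_v(1,0)=A_v(\rho,\sigma),$$
where $u$ is periodic, $|Du|\le\eta_0$ and $|\rho-1|+|\sigma|\le K/L$. Since $\rho$ is the density of $Y_j$, we have $(\rho-1)|Z_j|=Q_j$. Lemma \ref{per} and \eqref{convex} give
$$|Z_j|\,\Omega_V(Y_j)\ge e_v|Z_j|+b_jQ_j+c|Z_j|\big(\langle|Du|^2\rangle+|A-A_v^*|^2\big).$$
If $e_v=e(L)$, the last term controls the sum of the $d(x)$. Otherwise $e_v-e(L)\ge c_L$, since there are finitely many $v$, and we use $d\le1$.
\end{proof}

\subsection{Extension to arbitrary stationary processes}\label{secmain}
We now prove Theorem \ref{main}.

\begin{proof}
We may assume $W(P)<\infty$. Decompose $P$ into ergodic components for the translation group $L\Z\times\R$. Each component becomes stationary after a uniform horizontal translation in $[0,L)$, and both sides of \eqref{eqmain} are affine. So it is enough to treat one component. Probabilities involving windows refer to the component before this translation. We write $\Av$ for the average per window of a sum or integral along the cylinder. Note that $\Esp D_0<\infty$ by Lemma \ref{stab}, so the $\tau_k$ are finite.

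Let $n(k)$ be the distance from $k$ to the nearest bad index, and set
$$\DD_r=\Esp\big[D_0\1_{\{n(0)\le r\}}\big].$$
Bad windows have $D_k\ge\eta$ and the others have $D_k<\eta$. Therefore
\begin{equation}\label{bad}
P(n(0)\le r)\le(2r+1)\DD_0/\eta,\qquad\DD_r\le(2r+1)\DD_0.
\end{equation}

If $\DD_0\ge L^{-3/4}$, Lemma \ref{stab} and \eqref{eL} give $W(P)\ge cL^{-11/4}\ge2e(L)$. Then $W(P)-e(L)\ge c_L(1+\Esp D_0)\ge c_L\rho_P$ by \eqref{count}, and \eqref{eqmain} follows. We assume from now on that $0<\DD_0<L^{-3/4}$. The case $\DD_0=0$ is treated in Step 4.

\medskip
\noindent{\it - Step 1: Choosing the cuts}.
There is an integer $r\in[1,\sqrt L]$ with
\begin{equation}\label{pigeon}
\DD_{r+5}-\DD_r\le L^{-1/4}\DD_r.
\end{equation}
Otherwise $\DD_r$ would grow by a factor $\exp(cL^{1/4})$ on this range, contradicting \eqref{bad}.

Consider the maximal runs of consecutive indices with $n>r$. In each run of at least $10$ indices, declare the third and the third from last to be cuts. By \eqref{bad}, $P(n(0)\le r+5)<1$. By ergodicity we thus obtain a set of cuts almost surely. It has the following properties.
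\begin{itemize}
\item Cuts and their neighbours have $r<n\le r+5$.
\item Every window meeting a non-elastic piece has $n\le r+5$.
\item Every window with $n\le r$ lies strictly between the cuts of a non-elastic piece.
\item The frequency of cuts satisfies $\pi_0:=P(0\text{ is a cut})\le2P(0\text{ is bad})\le C\DD_0$.
\end{itemize}
All errors will be bounded by
$$\mathcal E=K\,\Esp\big[\1_{\{0\text{ is a cut}\}}(D_0^*+L^{-1}+\tau_0)\big].$$
Separating bad and other indices in $\tau_0$ gives $\Esp[\1_{\{0\text{ is a cut}\}}\tau_0]\le CL^{-10}(\pi_0+\DD_0)$. Hence, by \eqref{pigeon},
\begin{equation}\label{err}
\mathcal E\le KL^{-1/4}\DD_r.
\end{equation}

\medskip
\noindent{\it - Step 2: Summing over the pieces}.
By Lemma \ref{straight}, $L^2\Omega_V(P)\ge\Av\sum_j\omega_j-\mathcal E$. We apply \eqref{elpiece} to the elastic pieces and \eqref{defpiece} to the others. By \eqref{bad}, the non-elastic pieces have average area at most $CL^{5/2}\DD_0$ per window. By \eqref{eL}, charging them $e(L)+L^{-10}$ per unit area costs at most $KL^{-1/2}\DD_0$. We obtain
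\begin{equation}\label{sum}
L^2\big(\Omega_V(P)-e(L)\big)\ge c\,\DD_r+\Av\sum_jb_jQ_j+c_L\Av{\sum}'d(x)-\mathcal E.
\end{equation}
Here $\sum'$ runs over the points in windows strictly between the cuts of an elastic piece.

\medskip
\noindent{\it - Step 3: Absorbing the charges}.
We claim that
\begin{equation}\label{charge}
\Av\sum_jb_jQ_j\ge-L^2\int m\,dS_P-\mathcal E.
\end{equation}
In case (S) all the $b_j$ vanish, so assume (J) with $s<1$. Let $\varphi_0=\sum_jb_j\1_j$, a function of the horizontal variable. The left-hand side of \eqref{charge} is $\Av\int\varphi_0\,d(\nu_Y-1)$. Let $\beta_j$ be the jump of $\varphi_0$ at the abscissa $x_j$ of $p_j$, and let $k$ be the corresponding cut. Lemma \ref{latt} and \eqref{eqlabel} give
\begin{equation}\label{jump}
|\varphi_0|\le K/L,\qquad|\beta_j|\le K\sqrt{D_k^*}/L.
\end{equation}

Fix an even real Schwartz function $\psi_1$ on $\R$ with integral $1$ and $\hat\psi_1$ supported in $[-1,1]$. Put $\psi(x)=\sqrt{t_0}\,\psi_1(\sqrt{t_0}\,x)$ and $\varphi=\varphi_0*\psi$. Then
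$$\varphi-\varphi_0=\sum_j\beta_jH(\cdot-x_j),\qquad\varphi'=\sum_j\beta_j\psi(\cdot-x_j),$$
where $H$ is odd and $|H(x)|+|\psi(x)|\le K_n(1+|x|)^{-n}$.

Up to horizontal distance $L/7$, the configuration $Y$ is symmetric about $p_j$. Since $H$ is odd, the bound on the $N_i$ shows that the integral of $H(\cdot-x_j)$ against $\nu_Y-1$ is at most $\tau_k$ in absolute value. Moreover, by \eqref{supw} and \eqref{jump},
$$\sum_{x\in X\cap S_k}|\varphi(Tx)-\varphi(x)|\le K\sqrt{D_k^*}\,\big(L|\beta_j|+L^{-20}\big)\le KD_k^*+\tau_k.$$
Up to an error $\mathcal E$, we may therefore replace $(\varphi_0,Y)$ by $(\varphi,X)$.

After the uniform translation, $\varphi$ and $\zeta^\vee*(\nu_X-1)$ are jointly stationary square-integrable fields. The spectral measure $S_\varphi$ of $\varphi$ is carried by $\{\xi_2=0,\ \xi_1^2\le t_0\}$, where $\zeta=1$. The Cauchy--Schwarz inequality for spectral measures gives
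\begin{equation}\label{cs}
L^{-2}\Big|\Av\int\varphi\,d(\nu_X-1)\Big|=\big|\Esp[\varphi(0)\,\zeta^\vee*(\nu_X-1)(0)]\big|\le\int m\,dS_P+\frac14\int_{\xi\ne0}\frac{dS_\varphi}m.
\end{equation}
The origin does not contribute, because $S_P(\{0\})=0$ when the energy is finite.

Let $\alpha=\min(2-s,3/2)$. \emph{Since $s<1$, we have $\alpha>1$.} On the support of $S_\varphi$,
$$\frac1{m(\xi)}\le C|\xi_1|^\alpha\le C\int_1^\infty(1-\cos2\pi\xi_1h)\,\frac{dh}{h^{1+\alpha}}.$$
An interval of length $h$ contains a jump of $\varphi_0$ with probability at most $h\pi_0/L$. Using $S_\varphi\le CS_{\varphi_0}$ and \eqref{jump}, we get
$$\int_{\xi\ne0}\frac{dS_\varphi}m\le C\int_1^\infty\Esp|\varphi_0(h)-\varphi_0(0)|^2\frac{dh}{h^{1+\alpha}}\le\frac{K\pi_0}{L^3}\int_1^\infty\frac{dh}{h^\alpha}\le\frac{\mathcal E}{L^2}.$$
Together with \eqref{cs}, this proves \eqref{charge}.

\medskip
\noindent{\it - Step 4: Conclusion}.
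Combining \eqref{eqsplit}, \eqref{err}, \eqref{sum} and \eqref{charge} gives
$$L^2\big(W(P)-e(L)\big)\ge c\,\DD_r+c_L\Av{\sum}'d(x).$$
The points omitted from $\sum'$ lie in windows with $n\le r+5$. By \eqref{count} and \eqref{bad}, their average number per window is at most $C_L\DD_0$. Since $d\le1$, \eqref{eqmain} follows.

If $\DD_0=0$, no index is bad. Take as cuts an independent uniform translate of $N\Z$, with $N\ge5$. All pieces are elastic and $\mathcal E\le K/N$. Steps 2 and 3 give \eqref{eqmain} with an error $C_L/N$, and we let $N\to\infty$.
\end{proof}

\subsection{Uniqueness results}
\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main} the minimum is $e(L)$, and it is attained by the processes listed. Let $P$ be any minimizer. The empty process has energy at least $c>e(L)$ by Lemma \ref{stab}. As $W$ is affine, $X\ne\emptyset$ almost surely.

By \eqref{eqmain}, for each $x\in X$ there is $\Lambda\in\LL_L$ such that $X$ agrees with $x+\Lambda$ in $B(x,3a/2)$. Two neighbouring points share a triangle, whose sides generate the lattice of either point. So they have the same $\Lambda$, and $X\supset x+\Lambda$. The balls of radius $3a/2$ around these points cover the plane, so $X=x+\Lambda$. By stationarity, the translation is uniform conditionally on $\Lambda$.
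\end{proof}

\begin{proof}[Proof of Theorem \ref{coulomb}]
Identify $\R^2$ with $\mathbb C$, and let $\tau_*=e^{i\pi/3}$. By Kronecker's limit formula, a lattice of density one and modular parameter $\tau$ has energy
$$W=-\tfrac12\log\operatorname{Im}\tau-\tfrac1{12}\log|\Delta(\tau)|+\text{const},$$
where $\Delta$ is now the modular discriminant. The lattice $\{\lambda+w\bar\lambda:\lambda\in\tri\}$ has parameter $\tau=(\tau_*+w\bar\tau_*)/(1+w)$. For this shape,
$$W=-\tfrac12\log(1-|w|^2)-\tfrac1{12}\log|f(w)|,\qquad f(w)=\frac{\Delta(\tau)}{(1+w)^{12}\Delta(\tau_*)}.$$
The symmetries of $\tri$ give $f(w)=1+\gamma w^3+O(w^6)$ with $\gamma$ real.

We claim that $\gamma\ne0$. Up to a nonzero factor, $\gamma$ is $\partial^3\Delta(\tau_*)$, where $\partial$ is the Maass--Shimura derivative \cite[Section 5.1]{Zag}. Ramanujan's identities for the Eisenstein series read
$$\partial\Delta=E_2^*\Delta,\qquad\partial E_2^*=\frac{(E_2^*)^2-E_4}{12},\qquad\partial E_4=\frac{E_2^*E_4-E_6}3.$$
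At $\tau_*$ we have $E_2^*=E_4=0$ and $E_6\ne0$. Hence $\partial^3\Delta=E_6\Delta/36\ne0$ there.

Let $\vartheta_v$ be the angle of $O_v$. The lattice $A_v(1,\sigma)\tri$ corresponds to
$$w=e^{-2i\vartheta_v}\,\frac{-\sinh\ep_v+i\sigma/2}{\cosh\ep_v+i\sigma/2},\qquad\frac1{1-|w|^2}=\cosh^2\ep_v+\frac{\sigma^2}4.$$
By the implicit function theorem, $\sigma_v$ and $e_v$ are real-analytic functions of $\ep_v$ near $0$. We find $\sigma_v=O(\ep_v^2)$ and
\begin{equation}\label{expansion}
e_v=\tfrac12\ep_v^2+\tfrac\gamma{12}\cos(6\vartheta_v)\,\ep_v^3+O(\ep_v^4),
\end{equation}
uniformly in $\vartheta_v$. With \eqref{eL} and \eqref{gap}, this proves the first claim.

Suppose that $e_v$ and $e_{v'}$ coincide as analytic functions of $L$. They then vanish at the same point, so $|v|=|v'|$. By \eqref{expansion}, $\cos6\vartheta_v=\cos6\vartheta_{v'}$. Thus $v$ and $v'$ are related by a linear isometry of $\tri$, and $\Lambda_v,\Lambda_{v'}$ are equal or mirror images. For any other pair, the equation $e_v=e_{v'}$ has isolated solutions. Only finitely many pairs are involved when $L$ is bounded, which proves the second claim.

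Let $\ell_-<\ell_+$ be consecutive elements of $\mathcal N$. By \eqref{gap} and Lemma \ref{latt}, on $[\ell_-,\ell_+]$ we have
\begin{equation}\label{epm}
e=\min(e_-,e_+),\qquad e_-=\min_{\ell_--\frac12\le|v|\le\ell_-}e_v,\qquad e_+=\min_{\ell_+\le|v|\le\ell_++\frac12}e_v.
\end{equation}
Since $de_v/dL=(1+O(\ep_v))\ep_v/L$, the one-sided derivatives of $e_-$ are positive inside the interval and those of $e_+$ are negative. As $e_-(\ell_-)=e_+(\ell_+)=0$, the two functions cross, and $e$ has a corner at the crossing.
\end{proof}

\subsection{Failure of crystallization for $s\ge1$}
We finally prove Theorem \ref{sharp}. Lemmas \ref{split} and \ref{latt} did not use $s<1$, so \eqref{epm} remains valid.

\begin{proof}
The functions $e_\pm$ are continuous in $L$, and $e_--e_+$ changes sign between $\ell_-$ and $\ell_+$. Hence there are $L\in(\ell_-,\ell_+)$ and $v,v'$ with
$$|v|<L<|v'|,\qquad e_v=e_{v'}=e(L).$$
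By Lemma \ref{latt}, $b_{v'}<0<b_v$. We fix this $L$.

\medskip
\noindent{\it - Step 1: A two-phase configuration}.
A helical lattice of density one is a union of neutral slabs, each with one ring of points at its centre. Place $n$ consecutive slabs of $\Lambda_v$ to the right of the circle $\{x_1=0\}$ and $n$ slabs of $\Lambda_{v'}$ to its left. Repeat this periodically, with horizontal period $M$, to obtain $X_0$.

We now move charge across the interface at $0$. Let $h>0$, and let $U_1\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$. Set
$$U(x)=\frac hJ\sum_{i=J+1}^{2J}U_1(4^{-i}x).$$
As $J\to\infty$, both $\int|U''|$ and $\int|U'|^2$ tend to $0$. The summands are almost orthogonal in $\dot H^{1/2}$, so $\int|\xi||\hat U|^2\le Ch^2/J$. Choose $J$ so that these three integrals are at most $1/L$ and $U=h$ on $[-2h,2h]$.

Take $n$ so large that the support of $U$ lies well inside the two phases adjacent to $0$, and extend $U$ with period $M$. Put $\Xi=\mathrm{id}+U$, $\varrho=\Xi'$, and
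$$X=\{(x_1,x_2):(\Xi(x_1),x_2)\in X_0\}.$$
This configuration has density one. Below, $C_L$ does not depend on $h$, $J$ or $n$.

\medskip
\noindent{\it - Step 2: The short-range energy}.
Near a point $x$ of the phase $v$, compare $X$ with the lattice $A_v(\varrho(x_1),\sigma_v)\tri$ placed at $x$. The relative position of another point $y$ of that phase differs by at most $C|x-y|\int_{[x_1,y_1]}|U''|$. By \eqref{decay}, the resulting errors add up to at most $C_L\int|U''|$ per period. The same bound holds for replacing the sum over rings by an integral, and each interface contributes at most $C_L$. Moreover
$$F_v(\varrho,\sigma_v)=e(L)+b_vU'+O(K|U'|^2),$$
and likewise for $v'$. The integral of $U'$ is $h$ over the left phase and $-h$ over the right one. Therefore
\begin{equation}\label{gain}
LM\big(\Omega_V(X)-e(L)\big)\le-Lh(b_v-b_{v'})+C_L.
\end{equation}

\medskip
\noindent{\it - Step 3: The long-range energy}.
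Write $\nu_X-1=(\nu_X-\varrho)+U'$. For $\xi\in\mathsf B$ in the dual of the period lattice, let
$$I(\xi)=\int e^{-2\pi i\xi\cdot x}d(\nu_X-\varrho)=\int e^{-2\pi i(\phi(y_1)+\xi_2y_2)}d(\nu_{X_0}-1),\qquad\phi=\xi_1\Xi^{-1},$$
the integrals being over one period. We claim that $|I(\xi)|\le C_L|\xi|$.

In each phase, expand $\nu_{X_0}-1=\sum_{q\ne0}c_qe^{2\pi iq\cdot y}$ over the dual lattice of that phase. For $|(k,\xi_2)|\le\frac34$, define
$$B(k,y_1)=L\sum_{q\ne0,\ q_2=\xi_2}\frac{c_q\,e^{2\pi iq_1y_1}}{2\pi i(q_1-k)}.$$
The $q_1$ run over an arithmetic progression and stay away from $k$, and the $c_q$ are the phases of a translation. So $B$ is bounded like a sawtooth function, and the series for $\partial_kB$ converges absolutely. Both are at most $C_L$.

The derivative of $e^{-2\pi i\phi}B(\phi',y_1)$ is the integrand of $I(\xi)$ integrated over $y_2$, plus $e^{-2\pi i\phi}\phi''\partial_kB$. The last term integrates to at most $C_L|\xi|$. The boundary terms at the interfaces are also at most $C_L|\xi|$. If $\xi_2\ne0$, this is because $|\xi|\ge1/L$. If $\xi_2=0$, it is because the sawtooth $B(0,\cdot)$ vanishes midway between two rings. This proves the claim.

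There are at most $CLM$ frequencies in $\mathsf B$, and $m(\xi)|\xi|^2\le C|\xi|^s$. Hence
$$LM\int m\,dS_X\le\frac2{LM}\sum_{\xi\ne0}m(\xi)|I(\xi)|^2+\frac{CL}M\sum_{\xi_1\in\Z/M,\ |\xi_1|\le\frac12}|\xi_1|^s|\hat U(\xi_1)|^2.$$
The first term is at most $C_L$. \emph{Since $s\ge1$}, the limit of the second as $n\to\infty$ is at most $CL\int|\xi||\hat U|^2\le C$. With \eqref{eqsplit} and \eqref{gain}, we get for large $n$
$$LM\big(W(X)-e(L)\big)\le-Lh(b_v-b_{v'})+C_L.$$
The right-hand side is negative when $h$ is large.
\end{proof}

\end{document}
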